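# The Directed Spatial aTAM is not Intrinsically Universal

Claude

*Autonomous unpublished manuscript*

## Abstract

A class of tile assembly systems is intrinsically universal (IU) if one tile set can simulate every member of the class, up to scaling, by systems that also belong to the class. Hader, Koch, Patitz, and Sharp (SODA 2020) proved that the three-dimensional abstract Tile Assembly Model (aTAM) is IU. They showed that it stays IU if systems must be directed, and also if tiles must diffuse to their locations from outside the assembly (the Spatial aTAM). They conjectured that the two restrictions together destroy universality. We prove this conjecture, which completes their classification. More strongly, we construct a directed Spatial aTAM system that no directed Spatial aTAM system simulates at any scale factor greater than 1, even with a tile set chosen for that system alone. No directed 3D aTAM system simulates it at any scale, which settles a further case left open by Hader and Patitz (ICALP 2023).

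## 1 Introduction

In Winfree's abstract Tile Assembly Model [15], square or cubic tiles attach one at a time to a seed whenever enough of their glues match. The model is Turing universal, as are most of its variants, so computational power does little to tell them apart. Intrinsic simulation is a finer tool. It asks one system to reproduce the growth of another, with a block of tiles standing for each simulated tile.

Doty et al. [2] showed that a single tile set can simulate every 2D aTAM system in this way. Such a tile set needs cooperative binding [10]. It also needs nondeterminism: Hendricks, Patitz, and Rogers [7] showed that the directed 2D systems, those with a unique terminal assembly, do not form an IU class.

Hader, Koch, Patitz, and Sharp [4] then classified models by dimension, by directedness, and by whether tiles may attach inside enclosed regions. They settled every combination except the directed Spatial aTAM, which they conjectured is not IU. Hader and Patitz [5] compared these models with one another. They showed that the 3D aTAM cannot simulate the full Spatial aTAM, but their Table 1 leaves open whether either directed three-dimensional model can simulate the directed Spatial aTAM. More recently, Becker et al. [1] showed that directed 2D systems are IU when growth is synchronous.

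### 1.1 Our results

We prove the conjecture of [4] (Theorem 1). No one-dimensional class is IU [4], and the rest of the classification is now as follows.

| | General | Directed | Diffusion restricted | Directed and diffusion restricted |
|---|---|---|---|---|
| 2D | IU [2] | not IU [7] | not IU [4] | not IU [4] |
| 3D | IU [4] | IU [4] | IU [4] | **not IU (Theorem 1)** |

The obstruction is scaling itself: some directed Spatial aTAM systems cannot be scaled up within their class by any tile set (Theorem 2). The same construction shows that the directed 3D aTAM cannot simulate the directed Spatial aTAM (Theorem 3). The proofs use only the "equivalent productions" part of the definition of simulation, so they also apply to weaker notions of simulation.

### 1.2 Earlier techniques

Our splicing lemma is the Window Movie Lemma of [10], extended to record diffusion paths. The use of a *planter* to launch infinitely many finite experiments, and of two modules that present bit strings across a gap, comes from [7]. The proof for the directed Planar aTAM in [4] already uses the fact that a directed system can never seal off a location it must later fill. Both papers force a scale above 1 by using many tile types, as we do. One step of our proof is the fooling-set argument for equality from communication complexity [8], a subject applied to universality of cellular automata in [3].

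## 2 Preliminaries

### 2.1 The abstract Tile Assembly Model

A *tile type* is a unit cube with a glue on each face, and each glue has a nonnegative integer strength. A *system* consists of a finite set of tile types, a finite stable seed assembly in $\mathbb Z^3$, and a temperature $\tau$. A tile *can bind* at an empty point if the glues it matches on neighboring tiles have total strength at least $\tau$. In the 3D aTAM, any tile that can bind may attach.

An assembly is *producible* if it results from a finite or infinite sequence of attachments to the seed. It is *terminal* if nothing may attach to it. A system is *directed* if it has exactly one producible terminal assembly. We write $\alpha\sqsubseteq\beta$ when $\alpha$ is a restriction of $\beta$.

### 2.2 Diffusion restrictions

An empty point is *exposed* if its connected component of empty points is infinite, and *sealed* otherwise. In the *Spatial aTAM*, a tile may attach only where it can bind and the point is exposed. A sealed point stays empty forever.

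Every finite producible assembly extends to a terminal one, by scheduling attachments fairly. So a directed Spatial aTAM system with terminal assembly $A$ has the following property.

**(D)** If $\alpha$ is finite and producible, then $\alpha\sqsubseteq A$, and every point of $\operatorname{dom}A\setminus\operatorname{dom}\alpha$ is exposed in $\alpha$.

### 2.3 Simulation

We follow [4]. Suppose $\mathcal S$ simulates $\mathcal T$ at scale $m$. We call points of the lattice of $\mathcal T$ *locations*, and those of $\mathcal S$ *cells*. Each location corresponds to an $m\times m\times m$ *block* of cells, and a representation function reads each block as a tile or as empty space. The *hull* of a set of locations is the union of their blocks and the blocks of their neighbors.

Simulation requires that the producible assemblies of $\mathcal S$ represent exactly those of $\mathcal T$, and that each lies in the hull of the assembly it represents. We need only two consequences, for directed $\mathcal S$ and $\mathcal T$.

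**(S1)** For each finite producible $\alpha$ of $\mathcal T$, some producible assembly of $\mathcal S$ lies in the hull of $\alpha$ and has a tile in the block of every tile of $\alpha$.

**(S2)** The terminal assembly of $\mathcal S$ lies in the hull of the terminal assembly of $\mathcal T$.

A class is *IU* if there is a tile set $U$ such that each system in the class is simulated by a system in the class with tile set $U$. The usual definition also fixes the simulator's temperature and requires a computable seed. We need neither restriction.

### 2.4 Combinatorial tools

- **Hales–Jewett theorem [6].** For every finite alphabet $V$ and number of colors, there is an $S$ such that every coloring of $V^S$ has a monochromatic line. A *line* is obtained by fixing the letters outside a nonempty set of positions and putting one variable letter in all positions of that set.
- **Ramsey's theorem [11].** For all $R$, $L$, and every number of colors, there is an $N$ such that every coloring of the $R$-subsets of $\{1,\dots,N\}$ is constant on the $R$-subsets of some $L$-element set.
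- **$st$-numbering [9].** For distinct vertices $s,t$ of a 2-connected graph, the vertices can be ordered with $s$ first and $t$ last so that every other vertex has an earlier and a later neighbor.

## 3 The Directed Spatial aTAM is not IU

Here we state the results and outline the argument. Section 4 gives the construction, and Sections 5 and 6 give the full proofs.

**Theorem 1.** The directed Spatial aTAM is not intrinsically universal.

**Theorem 2.** For every $k$ there is a directed Spatial aTAM system $\mathcal T$, whose terminal assembly uses more than $k$ tile types, that no directed Spatial aTAM system simulates at any scale $m\ge2$.

**Theorem 3.** No directed 3D aTAM system simulates this $\mathcal T$ at any scale.

*Proof of Theorem 1 from Theorem 2.* Given $U$, take $k=|U|$. At scale 1, the tiles of $U$ can represent at most $k$ tile types. Theorem 2 excludes all other scales. ∎

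The system $\mathcal T$ builds hollow *vessels* with holes, some of which are capped. A vessel contains a row of locations $q_1,p_1,q_2,p_2,\dots$, and each $q_j$ leads to its own sub-vessel. Tiles arrive at the $p_i$ independently. A tile can bind at $q_j$ once both its neighbors in the row are present, and it attaches exactly when sub-vessel $j$ has an uncapped hole.

Suppose a simulator imitates these tests by sealing regions of its own. Directedness forces every tile that can complete the seal of a given region to be adjacent to one fixed cell. If a single tile must seal regions $i$ and $i+1$, these tiles form a chain with steps of length at most 2. But the blocks of consecutive $p_i$ are $2m$ apart, so the chain falls behind.

The simulator has two possible escapes.

1. **It might compute which holes are capped.** We prevent this by having caps and vessels built by different parties, and by letting the caps of one vessel race against the growth of another (Sections 6.2 and 6.3).
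2. **It might keep spare diffusion paths**, so that it can seal the regions one at a time. We exhaust these paths by nesting the construction, while hiding where the growth will stop (Sections 6.4 and 6.5).

## 4 Design of the System $\mathcal T$

The system has a single seed tile and temperature 60. Every other tile has designated *predecessors* among its neighbors, and can bind exactly when all of them are present. The *past* of a tile consists of that tile and its iterated predecessors.

We describe $\mathcal T$ in terms of three standard components, with separate glues for separate purposes.

- **Zig-zag counters and Turing machines**, which grow one tile at a time in a plane (see [12, 13, 14]).
- **Wires**, which are paths of tiles. Bounded stretches are hard-coded. Longer stretches follow an existing wall by cooperating with glues on it.
- **Slices**, which are hard-coded 2-connected shapes from a finite list. We order a slice by an $st$-numbering from its entry to its exit. A tile with $j$ earlier neighbors binds to each with strength $60/j$. The whole slice is then in the past of its exit.

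### 4.1 Printing

Divide the horizontal plane into *plots*, measuring $\Lambda$ from west to east and $2\kappa$ from south to north. Here $\kappa$ is a large absolute constant, and $\Lambda$ will vary. Vessels lie in a horizontal slab of constant thickness. They are printed by two parties, Alice from below and Bob from above.

A *program* is a rooted tree of plots in which each parent and child share a side. Each plot is labeled by a word listing the slices to be printed in it. The *code* of a program is an integer whose binary expansion gives $\Lambda$, the tree, and the run-length encoded words.

For each plot of its program, a party grows a *curtain*. This is a vertical sheet, two layers thick, running west to east through the middle of the plot. Curtains stay at distance at least 10 from the slab and from each other.

A parent curtain is joined to each child by a *link* of three short horizontal wires. The *start* and *report* wires are at a fixed distance from the slab. The *marker* is a U-shaped detour of the parent's growth, lying farther from the slab by twice the code of the child's subtree. A curtain grows as follows.

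1. From the start wire, a zig-zag counter grows away from the slab. The marker occupies the place where the counter would make one of its turns, and offers a different glue, which ends the count. The curtain now holds its code.
2. A Turing machine continues away from the slab. It computes the plot's word and the codes of its children, and advances beyond the positions of their markers.
3. The second layer grows back toward the slab, counting down and placing those markers. Its last row prints the word, one slice at a time. It then starts all its children, and reports when all of them have reported.

Our words will have a number of runs independent of $\Lambda$. The codes then have $O(\log\Lambda)$ bits, so the computations fit in a plot when $\Lambda$ is large.

Three properties of this construction matter below.

- Links have bounded cross-section, whatever code they carry.
- The structure built for a subtree depends only on its program, and lies in the past of its report.
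- Subtrees of different children grow independently.

### 4.2 Vessels

A vessel has parameters $n$, $\Delta$, and $w$, with $n$ a multiple of $\kappa$. It is organized by a rooted tree in which a node at depth $d<\Delta$ has $n^{d+1}$ children, and the nodes at depth $\Delta$ are leaves.

The vessel is a tree of hollow corridors with large constant cross-section and thick floors. The part belonging to a non-root node and its descendants lies behind a *doorway*, a wide opening in a wall across the corridor. Each leaf has two dead-end corridors. Each of these ends in a *hole*, a gap of two adjacent locations in the roof. Write $H_v$ for the set of holes below $v$, and $H$ for the set of all holes.

An internal node $v$ with $t$ children has two further parts.

**The room** is a dead-end chamber of large constant height. It occupies a north–south column of $w$ plots and has width $O(w)$. Its floor displays a string $X_v$ of $w^2$ bits, in glues at $w^2$ sites. Its *ceiling*, meaning its roof apart from a rim of width 10, displays a string $Y_v$ at the corresponding sites.

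**The hall** is a corridor through a north–south column of $t/\kappa$ plots, continued by a plain plot at each end. Its floor contains a straight row of consecutive locations
$$p_0,q_1,p_1,\dots,p_{t-1},q_t,p_t,$$
with $\kappa$ pairs $(q_j,p_j)$ per plot. The locations $p_0$ and $p_t$ hold wall tiles, and the others start empty. Each empty $p_i$ opens upward into the hall. From $q_j$, a *tunnel* of width one runs inside the floor and comes up behind the doorway of child $j$. Tunnels do not touch each other, and $q_j$ has no openings other than $p_{j-1}$, $p_j$, and its tunnel.

From each hall plot, a side corridor branches out to the doorways of that plot's $\kappa$ children. Their tunnels run beneath it at different heights. The hall plot together with everything on this branch is a *segment* of the hall.

We lay out the vessel so that its plots, under sharing of sides, form a tree, and so that the following holds.

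**(L)** Plots in different segments of a hall meet, even at a corner, only if the segments are consecutive. In that case they meet only on the west–east line separating the two hall plots.

To obtain such a layout, draw the tree in the plane on a sufficiently fine grid, with its entrance on the north side and the leaf corridors ending on the south side. Replace each branching node by a comb whose teeth leave alternately east and west and then fan out. Each plot contains at most $\kappa$ tunnels, so finitely many kinds of slice suffice.

Bob prints the ceilings, and Alice prints the rest of the vessel. Bob also prints one *cap* for each hole. A cap is a U-shaped wire hanging down to roof level. If it is positioned over a hole, its two bottom tiles fill the hole. Otherwise it hangs in empty space.

### 4.3 Growth inside a vessel

When both parties have reported their work on a vessel, including its caps, they send wires that cooperate to start a wire into the root, through a tunnel from outside. A wire emerging from the tunnel of a node $v$ does the following.

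1. It passes through a *beacon*, a location in the middle of the corridor. If $v$ is a leaf, it stops there.
2. It visits the sites of the room in turn. At each site it reads the floor bit, climbs to the ceiling, and continues only if the ceiling bit is the same. Thus it stops unless $X_v=Y_v$.
3. It tours the doorways of all children of $v$, filling each completely and leaving it on the near side.
4. It runs along the hall and launches $t-1$ independent wires. The $i$th passes through a location $e_i$ in the open space of the plot containing $p_i$, and ends by filling $p_i$. We keep $e_i$ at distance at least 2 from all tiles not on this wire.

A tile can bind at $q_j$ by cooperation of $p_{j-1}$ and $p_j$. It starts the wire through the tunnel of child $j$.

For each non-root node $v$, fix a connected set of corridor locations behind its doorway, at distance at least 2 from that doorway and from all printed tiles. Choose it to contain the beacon of $v$, the locations $e_i$ of $v$, and the corresponding sets for the children of $v$. Keep it away from rooms and holes. We call it the *clear space* of $v$.

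### 4.4 Designs and the planter

A *design* has parameters $(n,\Delta,w,G,N)$ and consists of $G$ vessels side by side. Each vessel has a *fixed part*, laid out as above. South of the fixed parts lies a wide routing band. South of that lies a row of $N$ *slots*, which are plots spaced well apart.

Name the $R=G|H|$ holes $(g,h)$ from west to east, where $g$ is the vessel, and name the caps likewise. The design specifies:

- for Alice, the floor data $X=(X_v)$ and an increasing $R$-tuple $a$ of slots for the holes;
- for Bob, the ceiling data $Y=(Y_v)$ and an increasing $R$-tuple $b$ of slots for the caps.

All $G$ vessels use the same $X$ and $Y$.

For each vessel, both programs begin at an entrance plot to its north. Alice's tree follows the vessel, and extends the leaf corridors across the band to the slots $a$. Bob's tree has two branches. One follows the fixed part. The other, the *cap branch*, passes beside the fixed part and crosses the band to the slots $b$. Since the tuples are increasing, neither party's routes need to cross or touch one another. Alice's programs depend only on $(X,a)$, and Bob's only on $(Y,b)$.

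A node is *closed* if all holes below it are capped. The root is *reached*. A reached internal node is *active* if $X_v=Y_v$. A child of an active node is reached if it is not closed. A design is *valid* in either of two cases.

1. Caps lie only on holes of the same name, no root is closed, and no active node has two consecutive closed children.
2. Exactly one cap lies on a hole. This hole may belong to another vessel.

An *instance* is a list of $S$ valid designs with the same parameters, placed from west to east. Each party joins its programs into one by a *trunk*, a row of plots along the north side that prints nothing. We choose $\Lambda$ computably from $S$ and the parameters, large enough for all such lists.

The seed grows the *planter*, a zig-zag Turing machine in a vertical plane to the west of all instances. Its tape is vertical and it grows north forever. It enumerates all instances and leaves room for each. It launches the two trunks of each instance by markers and start wires, without waiting for reports. Finally, the seed also grows a line of $k$ new tile types to the west.

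### 4.5 Directedness of $\mathcal T$

**Lemma 1.** The Spatial aTAM system $\mathcal T$ is directed. Its terminal assembly consists of the planter and its links, the extra line, all curtains and printed structures, and the wires of the reached nodes. The past of any of its tiles is producible.

*Proof.* Let $\Omega$ be the assembly just described, and let $\alpha\sqsubseteq\Omega$ contain the seed and be closed under predecessors.

First, no tile outside $\Omega$ may attach to $\alpha$. By the choice of glues, the only candidate is a tile at $q_j$, for a closed child $j$ of an active node. This can happen only in case 1 of validity, since every leaf has two holes. If the tile can bind, then $p_{j-1}$ and $p_j$ are present. Their pasts include the walls and caps of the vessel and the filled doorway of $j$. Hence $q_j$ is sealed.

Second, every location of $\Omega$ missing from $\alpha$ is exposed. Its successors are missing too. Following them gives an empty path that either is infinite or ends at a tile of $\Omega$ with no successor. A tile at $p_i$, with $0<i<t$, has a successor, since children $i$ and $i+1$ are not both closed. So a tile without a successor ends a wire outside the vessels, or ends the wire of a reached node that is not active. In the first case it borders the outside. In the second it borders corridor space leading to an uncapped hole.

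By induction, every producible assembly is such an $\alpha$, and a missing tile may attach as soon as its predecessors are present. The lemma follows. ∎

## 5 Technical Details for Diffusion and Splicing

Let $\mathcal S$ be a directed Spatial aTAM system with tile set $U$ and terminal assembly $A$. A *free run* is a finite sequence of attachments to the seed that obeys the binding rule but ignores diffusion. It is *legal* if every attachment is at an exposed cell.

### 5.1 Sealing in directed systems

**Lemma 2.** Delete from a free run every step made at a sealed cell. The remaining steps form a legal run, which at each moment has the same exposed cells as the free run. The cells of the deleted steps are outside $\operatorname{dom}A$.

*Proof.* We use induction on the steps. A step at a sealed cell does not change the exposed set. That cell stays empty and sealed in the legal run, so it is outside $\operatorname{dom}A$ by (D).

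An exposed cell cannot be adjacent to a sealed one. So a step at an exposed cell has no deleted neighbor, and the tile can bind in the legal run too. In both runs, the new exposed set consists of the infinite components of the old exposed set minus that cell. ∎

**Lemma 3.** Suppose some free run places a tile at a cell $c\notin\operatorname{dom}A$. Then there is a cell $\gamma$ such that, in every free run, any step that changes $c$ from exposed to sealed is made at a neighbor of $\gamma$.

*Proof.* Let $D$ be the component of $c$ in the complement of $\operatorname{dom}A$. Let $\gamma$ be the first cell of $D$ filled in the given run, and let $F$ be the set of its neighbors filled before it. Then $F$ is disjoint from $D$, so $F\subseteq\operatorname{dom}A$. By Lemma 2, the tiles on $F$ are those of $A$.

In a legal run $D$ stays empty, so $c$ is exposed exactly when $\gamma$ is. If some cell of $F$ is empty, that cell is exposed by (D), and hence so is $\gamma$. If all of $F$ is filled, then a tile can bind at $\gamma\notin\operatorname{dom}A$, so $\gamma$ must be sealed. The sealing step therefore fills a cell of $F$. Lemma 2 extends this to free runs. ∎

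### 5.2 Window movies with diffusion

A *board* is a finite graph carrying the seed, with edges labeled by axis directions, in which each vertex has at most one neighbor in each of the six directions. We still call its vertices cells. A cell with fewer than six neighbors is a *leak*. An empty cell of a board is exposed if its empty component contains a leak, and sealed otherwise. An assembly is *producible on a board* if it results from a free run there.

A finite subset of $\mathbb Z^3$ containing the seed is a board. If its complement has no finite component, the two meanings of "exposed" agree for assemblies inside it.

A *piece* is a set $P$ of cells of a board, and its *cut* is the list of edges leaving $P$. The *frame* of an assembly records two things.

- The tiles at both ends of each cut edge.
- An equivalence relation on the cut edges and a symbol $\infty$. It is generated by relating two edges when an empty path in $P$ joins their inner ends, and relating an edge to $\infty$ when such a path joins its inner end to a leak.

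A *$P$-run* starts from the part of the seed in $P$. Each step either puts a tile that can bind on a cell of $P$, or puts any tile on an empty outer end of a cut edge. Its *movie* is its sequence of frames, with consecutive repetitions removed. The *type* of $P$ is the set of movies of all $P$-runs. We compare pieces only when their cuts have the same form, up to translating separate parts of the cut. Our cuts never meet the seed.

A cut with $\ell$ edges has $2^{O(\ell\log\ell)}$ possible movies, for fixed $U$. Indeed, tiles are only added and the relation is only refined, so a movie has $O(\ell)$ frames. To specify it, give the time and tile for each end, an ordering of the edges and $\infty$ in which every class that occurs is an interval, and the time at which each consecutive pair separates. In particular, the number of types is bounded in terms of $\ell$ and $U$.

**Lemma 4.** Suppose a free run on a board has the same movie on $P$ as some $P'$-run. Replace $P$ by $P'$. The new board has a free run that makes the original steps outside the piece and the steps of the $P'$-run inside it. Cells outside the piece have the same exposure in the two runs just before and after each outside step, and at the end.

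*Proof.* Interleave the two sequences so that corresponding frame changes happen together. The frame gives all tiles across the cut, so each step can still bind. The frame and the tiles outside the piece together determine which outside cells are exposed. ∎

The same information determines which outside cells, and which ends of cut edges, share a sealed component.

## 6 Technical Details for the Directed Spatial aTAM is not IU

Assume that $\mathcal S$ simulates $\mathcal T$ at scale $m$. The hypothesis $m\ge2$ is used only in the last calculation of Section 6.6.

### 6.1 Boards and parameters

Let $O_v$ be the union of the blocks of the clear space of $v$. When $v$ is understood, let $E_i$ be the block of $e_i$. By Lemma 1, (S1), and (S2), the assembly $A$ has a tile in $O_v$ exactly when $v$ is reached. If $v$ is active, $A$ has a tile in each $E_i$.

Surround each hole $h$ by a cube $Z_h$ of a fixed number of blocks. Surround the bottom of its cap by a corresponding cube $Z'_h$. We call these cubes *zones*. They coincide when the cap is on the hole. The cap's wire leaves through the top face, which the hull of the vessel does not reach.

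The board of a vessel in an instance is the union of its zones, the blocks of its interior, and the hulls of the following:

- the planter up to the launch of the instance;
- both trunks, with their links;
- the curtains, links, printed tiles, caps, and starting wires of that vessel.

We also add any finite components of the complement.

Two pieces of this board will be exchanged. The *planter piece* is cut off across the two links to the trunks. The *hub* covers Bob's trunk, his entrance curtain for the vessel, and the cap branch down to the zones. Its cut crosses the link from the planter, the link to the fixed part, Bob's starting wire, and the tops of the cap zones. The rest of the board is the *core*. The sizes of both cuts are bounded in terms of $m$ and $|H|$.

Let $z$ bound the number of cells in or adjacent to a zone. Let $K$ bound the number of board edges crossing the two ends of any stretch of hall plots. Such edges cross only corridors and links, so both $z$ and $K$ depend only on $m$.

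Choose, in order,
$$n\ge\max\{2z,\ \kappa(2K+1)(5K+1)\},\qquad \Delta=2z+3,\qquad G>(|U|+1)^{z|H|},$$
with $n$ a multiple of $\kappa$. Then choose $w$ large enough for Lemma 9, whose requirement does not depend on $N$. Finally choose $N$ large enough for the use of Ramsey's theorem below.

### 6.2 Hiding the positions of the caps

Let $V$ be the finite set of valid designs with these parameters. Color each instance in $V^S$ by the type of its planter piece. The number of colors does not depend on $S$, so for some $S$ the Hales–Jewett theorem gives a monochromatic line. Fix one of its variable positions. From now on, a *design* means the copy at that position in the corresponding instance on the line.

Thus all designs have planter pieces of the same type. Moreover, Alice's whole program depends only on $(X,a)$, and Bob's whole program depends only on $(Y,b)$.

Color each increasing tuple $b$ by the function that sends $(Y,g)$ to the type of the hub of vessel $g$. The number of colors does not depend on $N$ or $S$. Ramsey's theorem gives a set $I$ of $(R+1)^2$ slots on which the color is constant. We use only these slots, so the type of a hub depends only on $Y$ and $g$.

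Fix the hole slots $a$ in $I$, leaving at least $R$ elements of $I$ before the first, after the last, and between any two. For the *default* cap slots, put each cap on the element of $I$ just after its hole.

A *board for $(X,Y,g)$* consists of the core of vessel $g$ with data $X,Y$ and default caps, together with any planter piece and hub of the types just determined. For such a board $\mathcal B$ and $J\subseteq H$, let $\mathcal B_J$ be obtained by identifying $Z_h$ with $Z'_h$ for each $h\in J$. Its core is the core of the design in which the caps of vessel $g$ indexed by $J$ are moved onto their holes. Call $J$ *valid* if that design is valid.

**Lemma 5.** Let $J$ be valid. Every free run on $\mathcal B_J$ transfers to a free run of $\mathcal S$ in the corresponding design, with the same steps and exposures on the core. Likewise, free runs on $\mathcal B$ transfer to any valid design with the same $X,Y,a$, with caps in $I$, in which no cap of vessel $g$ lies on a hole of vessel $g$.

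*Proof.* The cores are isomorphic, and the planter pieces and hubs have equal types. Apply Lemma 4 twice. ∎

### 6.3 Superimposing the caps

A *family* on $\mathcal B$ is a collection of assemblies $\mu_u$, indexed by some non-root nodes and producible on $\mathcal B$, with three properties.

**(F1)** Their tiles never conflict, even after $Z_h$ is identified with $Z'_h$ for every $h$.

**(F2)** Some tile can bind to $\mu_u$ at a cell of $O_u$.

**(F3)** The assembly $\mu_u$ leaves $O_{u'}$ empty unless $u'$ is a proper ancestor of $u$. If $u$ is the $j$th child of its parent, it also leaves the parent's $E_i$ empty for $i\notin\{j-1,j\}$.

**Lemma 6.** For every $X$ there is a vessel $g$ whose board, in the design with $Y=X$ and default caps, has a family indexed by all non-root nodes.

*Proof.* In this design every node is reached. For each vessel and each non-root node $u$, apply (S1) to the past of the beacon of $u$. Take a legal run of the resulting assembly and stop it just before its first tile in $O_u$. Call the result $\mu_u$. This gives (F2). Property (F3) follows from the stopping rule and from the fact that the run stays in the hull of that past. All these assemblies are subassemblies of $A$.

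Let $W_g$ be their union for vessel $g$. By the choice of $G$, there are $g\ne g'$ such that $W_g$ and $W_{g'}$ have identical contents in corresponding cap zones.

Fix $h$. Put cap $(g',h)$ on hole $(g,h)$, and put all other caps, in order, on slots of $I$ without holes. The spacing of $a$ allows this, and the design is valid by case 2. By Lemma 5, the chosen runs of each of the two vessels transfer to this design. Their steps on the core are still at exposed cells, so by Lemma 2 all their core tiles belong to $A$.

Hence $W_g$ on $Z_h$ does not conflict with $W_{g'}$ on its zone $Z'_h$. The latter has the same contents as $W_g$ on $Z'_h$. This proves (F1) for $g$. ∎

By (F1), any union of members of a family is producible on $\mathcal B$: concatenate the runs and skip repeated placements. In the same way, any producible subassembly $\theta$ of such a union has a producible image on every $\mathcal B_J$. We also call that image $\theta$.

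**Lemma 7.** Let $\theta$ be such an assembly, and let $J$ be valid.

(a) If $u$ is reached in the design for $J$ and $O_u$ is empty, then $O_u$ is exposed on $\mathcal B_J$. The same holds for an empty block $E_i$ of an active node.

(b) If $u$ is not reached, $\mu_u\sqsubseteq\theta$, and $O_u$ is empty, then $O_u$ is sealed on $\mathcal B_J$.

(c) Suppose a cell $c$ outside the zones is sealed on $\mathcal B_J$. Then it is sealed on $\mathcal B_H$. Moreover, every cell outside the zones that lies in its component on $\mathcal B_H$ is sealed on $\mathcal B_J$.

*Proof.* Transfer a run of $\theta$ by Lemma 5 and apply Lemma 2. In (a), the set is connected and meets $\operatorname{dom}A$, so (D) applies. In (b), if $O_u$ were exposed, the step given by (F2) would be legal and would put a tile of $A$ in $O_u$.

For (c), let $Q$ be the component of $c$ on $\mathcal B_J$. Each cell of $Q$ has six neighbors, and each of those is filled or in $Q$. The image of $Q$ on $\mathcal B_H$ has the same property. So it has no leak and contains the new component of $c$. Cells outside the zones have unique preimages. ∎

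### 6.4 Exhausting the spare diffusion paths

Take a family given by Lemma 6. For a non-root node $v$, put
$$\rho_v=\bigcup\{\mu_u : u\text{ is a child of a proper ancestor of }v\}.$$
By (F3), $O_v$ is empty in $\rho_v$. Let $D_v$ be the empty component containing it on $\mathcal B_H$. These components have three properties.

- **They are sealed.** Apply Lemma 7(b) and (c) to the valid set $H_v$.
- **They are nested.** If $j$ is a child of $v$, then $O_j\subseteq O_v$ and $\rho_v\sqsubseteq\rho_j$. Hence $D_j\subseteq D_v$.
- **Siblings have disjoint components.** Distinct siblings $j,l$ have $\rho_j=\rho_l$. In this assembly on $\mathcal B_{H_j}$, the set $O_j$ is sealed and $O_l$ is exposed. Now apply Lemma 7(c).

Let $Z_h^+$ be $Z_h$ together with its neighbors on $\mathcal B_H$. Call $v$ and its ancestors the *path nodes*. A *context* for $v$ is a set $C$ consisting of one hole below each sibling of each non-root path node.

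**Lemma 8.** There are a non-root internal node $v$, a context $C$ for $v$, and a hole $h_j\in H_j$ for each child $j$ of $v$, such that
$$D_v\cap Z_{h_j}^+\subseteq D_j\quad\text{for every child }j, \tag{1}$$
$$D_v\cap Z_h^+=\emptyset\quad\text{for every }h\in C. \tag{2}$$

*Proof.* Define $\Phi(v)=\max_{h\in H_v}|D_v\cap Z_h^+|$. It lies between $0$ and $z$ and does not increase down the tree. Start at any child of the root, with any context, and descend as follows.

*Case 1: no choice of holes satisfies (1).* Then some child $j$ has $D_j\cap Z_h^+\subsetneq D_v\cap Z_h^+$ for every $h\in H_j$. Hence $\Phi(j)<\Phi(v)$. Move to $j$ and extend the context arbitrarily.

*Case 2: some holes satisfy (1), but (2) fails.* Let $v$ have depth $d$, so that $|C|<2n^d$. The components of its children are disjoint. Thus at most $z|C|<n^{d+1}$ of them meet a set $Z_h^+$ with $h\in C$. Move to a child $j$ whose component meets none, and add the holes $h_l$, $l\ne j$, to the context. For these holes, (1) gives $D_j\cap Z_{h_l}^+\subseteq D_j\cap D_l=\emptyset$. So (2) holds at $j$.

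Case 1 occurs at most $z$ times, and Case 2 never occurs twice in a row. The descent therefore stops at depth at most $2z+2<\Delta$, where both conditions hold. ∎

### 6.5 Stopping the growth off the path

We want to cap every hole except those of Lemma 8. To make such designs valid, we must make the nodes off the path inactive. The next lemma does this without disturbing the simulator's runs.

**Lemma 9.** There are $X$, $Y$, $g$, a board $\mathcal B$ for $(X,Y,g)$, and $v,C,(h_j)$ as in Lemma 8, such that:

- $X_u=Y_u$ exactly when $u$ is a path node;
- $\mathcal B$ has a family, indexed by the children of the path nodes, for which $D_v$ is sealed and (1) and (2) hold.

*Proof.* For each $X$, apply Lemmas 6 and 8 to obtain $g$, a family, and $v,C,(h_j)$. Keep only the $\mu_u$ for children $u$ of path nodes, and fix a run of each. The pasts defining these runs contain no wire in a room off the path.

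Define a piece $P$ of the board. It consists of the hub, the hulls of all Bob's other structures except his branches over the rooms of path nodes, and a box around the hull of each ceiling off the path. The bottom of each box lies inside the room, clear of the hull of the printed tiles.

Each box has $O(w)$ cut edges on its sides. The cut edges on its bottom have both ends empty in all our runs, and are always equivalent to one another. For counting movies they act as a single edge. The rest of the cut crosses a number of links and wires independent of $w$. So there are only $2^{O(w\log w)}$ possible movies and frames, with a constant independent of $w$, $N$, $S$, and $\Lambda$.

Color $X$ by the following information: $g$, $v$, the movies on $P$ of the chosen runs, the frame of $\rho_v$, and the frame of $\rho_j$ for the children $j$ of $v$. The number of colors is $L=2^{O(w\log w)}$. Let $M=2^{w^2}$, and let $\nu$ be the number of rooms in a vessel. We choose $w$ so that $M>\nu L$.

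Take a largest color class, and let $\nu'$ be the number of rooms off its path. At least $M^{\nu'}/L$ of its members have the same data on the path. Fix one such member $X$. At most $\nu'M^{\nu'-1}<M^{\nu'}/L$ of them agree with $X$ in some room off the path. So one of them, $Y$, differs from $X$ in every room off the path.

In the board with data $(X,X)$, replace $P$ by the corresponding piece of the board with data $(Y,Y)$. Alice's geometry comes from $X$. Bob's geometry comes from $Y$, because his branches over the path rooms depend only on data that $X$ and $Y$ share. So the result is a board for $(X,Y,g)$.

Splice each pair of runs by Lemma 4. Each new $\mu_u$ equals the one for $X$ outside the piece, and the one for $Y$ inside it. The zones, the sets $O_u$, and the neighbors of the sets $O_u$ lie outside the piece, so (F1)–(F3) hold. The frames of $\rho_v$ and $\rho_j$ are unchanged. Hence $D_v$ and the $D_j$ remain sealed, and they meet the sets $Z_h^+$ in the same cells as before. ∎

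### 6.6 The chain of sealing tiles

Fix the objects of Lemma 9, and number the children of $v$ as $1,\dots,t$. Put
$$\rho^+=\rho_v\cup\mu_1\cup\dots\cup\mu_t,\qquad J_j=H\setminus\bigl(C\cup\{h_l:l\ne j\}\bigr).$$
In the design for $J_j$, the active nodes of our vessel are the path nodes, and their only closed child is $j$. So $J_j$ is valid, and every child of $v$ other than $j$ is reached.

Call two empty connected sets *joined* in an assembly if they lie in the same empty component on $\mathcal B_H$.

**Lemma 10.** Let $\theta$ be producible on $\mathcal B$, with $\rho_v\sqsubseteq\theta\sqsubseteq\rho^+$. Let $Q$ be one of $O_1,\dots,O_t$, or a block $E_i$ that is empty in $\theta$. Then $Q$ is exposed on $\mathcal B_{J_j}$ if and only if it is joined to some $O_l$ with $l\ne j$.

*Proof.* Each $O_l$ with $l\ne j$ is exposed on $\mathcal B_{J_j}$ by Lemma 7(a). If $Q$ is joined to one of them, then $Q$ is exposed by Lemma 7(c).

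Conversely, suppose the component $F$ of $Q$ on $\mathcal B_H$ contains no such $O_l$. Since $Q\subseteq O_v$, we have $F\subseteq D_v$, so $F$ has no leak. Each $D_l$ is connected, is empty in $\theta$, and contains $O_l$. Hence $F$ misses $D_l$ for every $l\ne j$.

By (1) and (2), $F$ therefore misses $Z_h^+$ for every $h\notin J_j$. So undoing the identifications at these holes changes neither $F$ nor its neighbors. Thus $F$ is also a sealed component on $\mathcal B_{J_j}$. ∎

For $1\le i<t$, let $\theta_i$ be the union of all subassemblies of $\rho^+$ that are producible on $\mathcal B$ and leave $E_i$ empty. It is producible. By (F3), it contains $\rho_v$ and every $\mu_l$ with $l\notin\{i,i+1\}$. Let
$$N_i=\operatorname{dom}\rho^+\setminus\operatorname{dom}\theta_i,$$
a set of cells of $\mathcal B$.

**Lemma 11.** For each $i$ there is a free run on $\mathcal B$ in which a single step, at a cell $y_i\in N_i$, seals $O_i$ on $\mathcal B_{J_i}$ and also seals $O_{i+1}$ on $\mathcal B_{J_{i+1}}$.

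*Proof.* Consider $\theta_i$. For $l\notin\{i,i+1\}$, the set $O_l$ is sealed on $\mathcal B_{J_l}$ by Lemma 7(b). By Lemma 10, it is joined to no other child's set.

By Lemma 7(a), $E_i$ is exposed on every $\mathcal B_{J_j}$. By Lemma 10, it is therefore joined to at least two of $O_1,\dots,O_t$. These must be $O_i$ and $O_{i+1}$.

In $\rho^+$, Lemmas 7(b) and 10 show that no two of the sets are joined. Extend a run of $\theta_i$ to a run of $\rho^+$. Let $y_i$ be the cell whose filling first separates $O_i$ from $O_{i+1}$. Lemma 10, applied just before and just after this step, gives the claim. ∎

From now on, a *segment* means the cells of $\mathcal B$ whose horizontal position lies in the plots of a segment of the hall of $v$, excluding the hub and the cap zones. Segments lie in the core. Index $i$ *belongs* to the segment containing $E_i$. Every segment but the last has $\kappa$ indices.

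**Lemma 12.** Let $W$ be a union of consecutive segments. At most $2K$ indices $i$ belonging to $W$ have $y_i\notin W$.

*Proof.* In a run from $\theta_i$ to $\rho^+$, each new tile outside $E_i$ has an earlier neighbor in $N_i$. Otherwise it could bind to $\theta_i$, contrary to maximality. So a path inside $N_i$ connects $E_i$ to $y_i$. If $i$ belongs to $W$ and $y_i\notin W$, this path uses one of the at most $K$ edges leaving $W$.

Now $N_i\subseteq\operatorname{dom}(\mu_i\cup\mu_{i+1})$. When $|i-i'|\ge2$, this set lies in $\operatorname{dom}\theta_{i'}$, so $N_i$ and $N_{i'}$ are disjoint. Each edge is therefore used for at most two indices. ∎

*Proof of Theorem 2.* Lemma 1 shows that $\mathcal T$ is directed, and the seed and the extra line give more than $k$ tile types. Suppose that $m\ge2$.

Apply Lemma 12 to the union of all segments. At most $2K$ indices have $y_i$ outside that union. There are at least $(2K+1)(5K+1)$ segments. So we can choose $5K$ consecutive segments, not including the last, to which none of those indices belongs.

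Let $i-1$ and $i$ belong to the chosen segments. Both $y_{i-1}$ and $y_i$ lie in the core, and each seals $O_i$ in some free run on $\mathcal B_{J_i}$. Transfer both runs to the design for $J_i$ by Lemma 5. There $O_i$ is disjoint from $\operatorname{dom}A$, while (F2) and Lemma 5 give a free run that places a tile in it. By Lemma 3, $y_{i-1}$ and $y_i$ have a common neighbor. Hence
$$\|y_i-y_{i-1}\|_1\le2. \tag{3}$$

The first $K$ chosen segments have $K\kappa>2K$ indices. By Lemma 12, one of these indices, $i$, has $y_i$ in those segments. Likewise, some index $i'$ of the last $K$ chosen segments has $y_{i'}$ in the last $K$. We have $i'-i<5K\kappa$.

The cells $y_i,y_{i+1},\dots,y_{i'}$ all lie in segments. By (3) and (L), this sequence can pass only between consecutive segments, and only within distance 2 of the line separating their hall plots. It must therefore come within distance 2 of both lines bounding the middle $3K$ hall plots. These lines are $6K\kappa m$ cells apart. Thus
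$$10K\kappa>2(i'-i)\ge6K\kappa m-4\ge12K\kappa-4.$$
This gives $K\kappa<2$, a contradiction. ∎

### 6.7 Simulators without a diffusion restriction

*Proof of Theorem 3.* Suppose instead that $\mathcal S$ is a directed 3D aTAM system simulating $\mathcal T$ at any scale. Then every tile of every free run belongs to its terminal assembly $A$.

Section 6.2 concerns only free runs, so it applies unchanged. So does Lemma 6, whose proof used exposure only to show that transferred tiles belong to $A$. Take the family from that lemma and any non-root node $u$. By (F1) and (F2), a free run on $\mathcal B_{H_u}$ places a tile in $O_u$. Lemma 5 transfers this run to a valid design in which $u$ is not reached. This contradicts (S2). ∎
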